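\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\setlist[enumerate]{label=(\roman*),noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CE}{\mathrm{CE}}

\begin{document}

\title{\sc Covert learning, exaggeration and commitment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender learns covertly about a finite state and reports her findings. False claims are penalized at rate $k$ in relative entropy, or are impossible ($k=\infty$). Suppose that the set of beliefs covered by a report varies continuously with it, and that a report ruling out a state must be true in that respect. For every number of states and every payoff $v$ from the receiver's belief, the equilibria satisfying a D1-type refinement yield exactly the Bayesian persuasion outcomes of a \emph{risk-seeking} sender with payoff $e^{v/k}$. All other details of verifiability are irrelevant. When false claims are impossible, the sender can attain her full-commitment payoff, even with state-dependent preferences and however loose the limit on exaggeration. I give a necessary and sufficient condition for both conclusions, and characterize the commitment power conferred by structures that violate it.
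\end{abstract}

\section{Introduction}

Rating agencies, analysts and managers decide in private what to investigate, and have some freedom in describing what they find. The law and their reputation limit this freedom in two ways. They determine which findings justify a given statement, and they attach a penalty to statements that are not justified. How much information is produced under such limits, and how close do they bring an expert to the commitment assumed in Bayesian persuasion?

\citet{Escude} answers these questions when there are two states, the sender always prefers higher beliefs, and unjustified statements are impossible. In that setting each message has a worst meaning, and covert learning drives the message towards it. With more states or other preferences, a message has no worst meaning that can be read off the primitives. With finite penalties, almost any sender type can send almost any message.

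This paper solves the model without those three restrictions, for a large class of verifiability structures. The sender's learning problem puts a shadow price on each state, and these prices rank her types when nothing else does. If the structure is rich enough, every belief is the lowest-ranked meaning of some message, whatever the prices. A weak condition makes it rich enough: latitude must vary continuously with the report, and there must be no latitude in declaring a state impossible.

The solution takes a simple form. The sender acquires the information that she would choose under full commitment if she were risk seeking, with a coefficient equal to the inverse of the penalty rate. How much latitude she has does not matter at all. As the penalty rate varies, the outcome moves from the unraveling of \citet{Grossman} and \citet{Milgrom}, in smooth monotone environments, to the optimal signal of \citet{KG}.

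\subsection{Example and overview of the results}

The state is $0$ or $1$, and the prior probability of state $1$ is $1/5$. The sender's payoff $v$ is $0$ if the receiver's belief is below $1/3$, is $2$ if it lies in $[1/3,2/3)$, and is $3$ otherwise.\footnote{\citet{DFP} use this payoff as an illustration, and \citet{Escude} uses a similar one.} With commitment, she splits the prior into posteriors $0$ and $1/3$ and earns $6/5$.

Suppose first that she learns covertly and can misstate the odds of state $1$ by a factor of up to $100$. She still earns $6/5$. At posterior $1/3$ she reports odds of $50$ to $1$, and the receiver divides all reported odds by $100$. She cannot dilute her good news further, because she has exhausted her latitude.

Suppose next that she can report any probability $q$, but pays $kD(s\|q)$ if her posterior is $s$, where $D$ is relative entropy. Take $k=1/\log 2$, so that $e^{v/k}=2^v$ takes the values $1$, $4$ and $8$. At the prior, the concave envelope of this function is the line through $(0,1)$ and $(2/3,8)$, which has height $11.5$ at belief $1$. This line describes the equilibrium. The sender splits the prior into $0$ and $2/3$. She inflates the odds by a factor of $11.5$, and the receiver deflates them by the same factor. She earns $\frac15\log_2 11.5\approx0.70$. The receiver learns more than under commitment.

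\paragraph{Limited enforcement as risk seeking.}
Theorem~\ref{thm:main} shows that this recipe is general. Call a structure \emph{complete} if every belief minimizes every linear function over some claim. Under any complete structure, the outcomes of equilibria with a skeptical receiver are exactly the optimal signals for the payoff $e^{v/k}$. Completeness is also necessary for this to hold for all payoffs and priors. Proposition~\ref{prop:gradual} shows that continuity, together with no false certainty, implies completeness.

\paragraph{Weaker enforcement and more information.}
Stronger enforcement never makes the outcome strictly more informative in a way that matters to the sender. With two states, it yields less information and a higher sender payoff (Theorem~\ref{thm:cs}). With three, it may hurt her. If her payoff is smoothly increasing in the expected state, every small enough penalty rate leads to full revelation (Proposition~\ref{prop:full}).

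\paragraph{Verifiability as commitment.}
When false claims are impossible, a structure delivers the commitment payoff in every sender-receiver game, with arbitrary state-dependent preferences, if and only if it is complete (Theorem~\ref{thm:commit}). So any finite bound on the exaggeration of odds is a perfect substitute for commitment. With finite penalties, the loss is $O(1/k)$. For incomplete structures, Theorem~\ref{thm:more} identifies the set of posteriors to which the sender can, in effect, commit.

\subsection{Literature}

The closest paper is \citet{Escude}, from which I take the model with $k=\infty$, the assumption that beliefs determine messages, and the idea that covert learning forces on-path types to be the lowest ones consistent with their messages. The first half of the example above is an instance of his Proposition~1. Theorems~\ref{thm:commit} and~\ref{thm:more} give counterparts of that result and of his lowest-consistent set for arbitrary finite state spaces and preferences. Earlier work on covert choices followed by disclosure includes \citet{BDL} and \citet{DKS}.

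With finite $k$ and no latitude, the model is a version of \citet{GS}. They study the sender-optimal equilibrium, finding more extreme forecasts when miscalibration is cheap and the commitment payoff when it is expensive. I specialize to relative entropy and select equilibria by restricting beliefs. This yields a formula for every payoff function and every penalty rate. In \citet{NT} messages are costly but the experiment is public. Inflated language that is correctly decoded is familiar from \citet{KOS} and \citet{Kartik}, where the sender's information is exogenous.

Other forms of limited commitment have their own geometric solutions: the quasiconcave envelope for cheap talk \citep{LR}, and a capped concave envelope when the sender can tamper with the report with some probability \citep{LRS}. The latter paper and \citet{FLP} show that less commitment can mean more information. Conditions under which hard evidence restores the commitment payoff appear in \citet{GK}, \citet{TZ}, \citet{AS} and \citet{DFP}. Here the sender need not be able to certify an experiment, or to pin down any interior belief.

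Several tools are borrowed. State prices are the dual variables of \citet{DM} and \citet{DK}. The calculation in Lemma~\ref{lem:lowest} rests on the Gibbs variational formula, as in \citet{MM}. Proposition~\ref{prop:gradual} adapts the classical fact that a continuous map of a simplex that preserves its faces is onto. The off-path beliefs behind Theorem~\ref{thm:commit} play the role of the worst-case types of \citet{SW} and \citet{HKP}. That convex transformations of the payoff favor informative signals is known from \citet{CS}; see \citet{Yoder} for binary states. The contribution of Theorem~\ref{thm:cs} on this point is to identify weaker enforcement as such a transformation.

\paragraph{Roadmap.}
Section~\ref{sec:model} sets out the model and Section~\ref{sec:eq} solves it. Section~\ref{sec:cs} varies enforcement and verifiability, and allows state-dependent preferences. Section~\ref{sec:receiver} takes the receiver's point of view.

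\section{Model}\label{sec:model}

The state $\omega$ lies in a finite set $\Omega$ with $n\ge2$ elements. Write $\Delta\subset\R^\Omega$ for the simplex of beliefs and $\delta_\omega$ for its vertices. The common prior $p$ has full support. A \emph{signal} is a finitely supported distribution $\tau$ on $\Delta$ with mean $p$. The sender chooses a signal at no cost and observes its realization $s$, her \emph{type}. The receiver observes neither.

The sender then sends a message. If it induces belief $b$, she earns $v(b)$ less any penalty. The function $v:\Delta\to\R$ is bounded and upper semi-continuous, and otherwise arbitrary.

\subsection{Verifiability and enforcement}

A \emph{claim} is a non-empty compact convex set $K\subseteq\Delta$, consisting of the types who can make it without penalty. A \emph{verifiability structure} is a family $\K$ of claims that covers $\Delta$. A \emph{message} $m$ is a claim $K_m\in\K$ together with a wording $j\in\mathbb N$. Wordings are cheap talk. They only serve to distinguish types who make the same claim.

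Enforcement is described by a rate $k\in(0,\infty]$. For finite $k$, type $s$ pays
\[
c(s,K)=k\min_{q\in K}D(s\|q),\qquad D(s\|q)=\sum_\omega s_\omega\log\frac{s_\omega}{q_\omega}\in[0,\infty],
\]
to claim $K$. For $k=\infty$, she pays $0$ if $s\in K$ and $\infty$ otherwise.

The finite penalty is proportional to the statistical evidence against the claim. If $s$ is the empirical distribution of the state across many cases in which $K$ was claimed, then $\min_{q\in K}D(s\|q)$ is the log-likelihood ratio, per case, against the hypothesis that the true distribution lies in $K$.

\begin{definition}[Completeness]
A belief $s$ is \emph{certifiable} iff for every $y\in\R^\Omega$ there is a $K\in\K$ with $s\in\argmin_{t\in K}y\cdot t$. Let $C(\K)$ be the set of certifiable beliefs. The structure is \emph{complete} iff $C(\K)=\Delta$.
\end{definition}

A certifiable type need not be able to prove her identity. It is enough that, for each linear ranking of types, she can prove that she ranks no lower than she does.

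\begin{definition}[Gradual structures]
A structure $\K=\{K(r):r\in\Delta\}$, indexed by reported beliefs, is \emph{gradual} iff
\begin{enumerate}
\item $r\mapsto K(r)$ is continuous in the Hausdorff metric, and
\item there is \emph{no false certainty}: if $r_\omega=0$, then $s_\omega=0$ for all $s\in K(r)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:gradual}
Every gradual structure is complete. More generally, suppose that $r\mapsto K(r)$ is continuous and that $r_\omega=0$ implies $t_\omega\le\eta$ for all $t\in K(r)$. Then every $s$ with $\min_\omega s_\omega\ge\eta$ is certifiable.
\end{proposition}

\begin{proof}
Fix such an $s$ and any $y$. By the theorems of Berge and Kakutani, there is a pair $(r,t)\in\Delta\times\Delta$ with
\[
r\in\argmax_{r'\in\Delta}\,r'\cdot(s-t),\qquad t\in\argmin_{t'\in K(r)}\,y\cdot t'.
\]
If $t\ne s$, then $s-t$ has both positive and negative coordinates. Take $\omega$ with $t_\omega>s_\omega$. The first condition gives $r_\omega=0$, so $t_\omega\le\eta\le s_\omega$, a contradiction. Hence $t=s$. The first statement is the case $\eta=0$.
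\end{proof}

\subsection{Examples of verifiability structures}

\begin{example}[Exact claims]\label{ex:exact}
Let $K(r)=\{r\}$. This structure is gradual. It describes mandatory disclosure if $k=\infty$ and costly miscalibration if $k<\infty$.\footnote{Up to a constant, the payoffs are also those of a forecaster who is paid the logarithmic score $k\log r_\omega$ ex post and bears a learning cost of $k$ times mutual information. On this reading, nobody needs to verify her beliefs.}
\end{example}

\begin{example}[Bounded exaggeration]\label{ex:bounded}
Fix $\rho\ge1$. Let $K(r)$ consist of the beliefs proportional to $(r_\omega x_\omega)_\omega$ for some $x\in[1,\rho]^\Omega$. The odds between any two states can thus be misstated by a factor of $\rho$. This structure is gradual for every finite $\rho$.
\end{example}

\begin{example}[Thresholds]
Let $\K$ contain all non-empty sets $\{s\in\Delta:y\cdot s\ge a\}$, so that the sender can assert a lower bound on any one expectation. This structure is complete. So is any structure obtained from a complete one by adding claims, such as the silent claim $\Delta$.
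\end{example}

\begin{example}[Cheap talk and hard facts]
Neither $\{\Delta\}$ nor the family of all faces of $\Delta$ is complete. The latter is the structure of \citet{Milgrom}. It is the limit of Example~\ref{ex:bounded} as $\rho\to\infty$, report by report. It has no false certainty, but it is discontinuous.
\end{example}

\subsection{Strategies and solution concept}

Nothing happens between learning and reporting, so I treat them as one choice. A strategy $\sigma$ is a finitely supported distribution of pairs $(s,m)$ with $c(s,K_m)<\infty$, under which $s$ has mean $p$. The receiver holds belief $\beta(m)\in\Delta$ after message $m$. The pair $(\sigma,\beta)$ is an \emph{equilibrium} iff
\begin{enumerate}
\item $\sigma$ maximizes the expectation of $v(\beta(m))-c(s,K_m)$;
\item $\beta(m)=\E_\sigma[s\mid m]$ for every on-path $m$; and
\item $c(\beta(m),K_m)<\infty$ for every $m$.
\end{enumerate}
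The last condition confines the receiver's belief to the (convex) set of types who can send $m$. The \emph{outcome} is the distribution of $\beta(m)$, which is a signal.

I use the following facts about Bayesian persuasion \citep{KG,DK}. Let $f:\Delta\to\R$ be bounded and upper semi-continuous. Then $\max_\tau\E_\tau f$ is attained and equals $(\cav f)(p)$, the concave envelope at $p$. Since $p$ is interior, $f$ has a \emph{supporting vector}: a $\mu\in\R^\Omega$ with $\mu\cdot s\ge f(s)$ for all $s$ and $\mu\cdot p=(\cav f)(p)$. Given any supporting vector $\mu$, a signal is optimal iff $f(s)=\mu\cdot s$ on its support.

\section{Skeptical equilibria}\label{sec:eq}

The sender has a fixed stock $p_\omega$ of each state to allocate among messages, so her problem has shadow prices. For later use, I allow her gross payoff from message $m$ to be a state-dependent vector $u(m)\in\R^\Omega$, bounded uniformly in $m$. In this section, all its coordinates equal $v(\beta(m))$.

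\begin{lemma}[Prices]\label{lem:prices}
A strategy $\sigma$ is optimal iff there is a \emph{price vector} $\lambda\in\R^\Omega$ such that
\[
u(m)\cdot s\le\lambda\cdot s+c(s,K_m)\quad\text{for all }(s,m),
\]
with equality on $\supp\sigma$. The sender's payoff is then $\lambda\cdot p$.
\end{lemma}

The proof is in Appendix~\ref{app:prices}. The right-hand side is the full cost of having type $s$ send $m$: the value of the states used up, plus the penalty. For $y\in\R^\Omega$, define
\[
I(K,y)=\min_{s\in\Delta}\,\{y\cdot s+c(s,K)\},
\]
and let $L(K,y)$ be the set of minimizers. I call $L(K,\lambda)$ the set of \emph{lowest types} for $K$.

Let $\varphi_k(x)=e^{x/k}$ for $k<\infty$ and $\varphi_\infty(x)=x$, applied to vectors coordinate by coordinate. The certainty equivalent of $y$ at belief $s$, for utility $\varphi_k$, is
\[
\CE_k(y,s)=\varphi_k^{-1}\big(\varphi_k(y)\cdot s\big).
\]
The next lemma says that the full cost borne by a lowest type depends on that type alone, and not on the claim she makes.

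\begin{lemma}[Lowest types]\label{lem:lowest}
For every $k\in(0,\infty]$:
\begin{enumerate}
\item $L(K,y)$ is non-empty, compact and convex, and has a closed graph in $y$.
\item $I(K,y)=\CE_k(y,s)$ for every $s\in L(K,y)$.
\item $\K$ is complete iff for all $s$ and $y$ there is a $K\in\K$ with $s\in L(K,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All parts are immediate for $k=\infty$. For $k<\infty$, put $w_\omega=e^{-y_\omega/k}$. For $q\in\Delta$, put $\tilde q_\omega=q_\omega w_\omega/(q\cdot w)$. The map $q\mapsto\tilde q$ is a bijection of $\Delta$ that preserves supports and convex sets. Expanding the logarithm gives
\begin{equation}\label{eq:gibbs}
y\cdot s+kD(s\|q)=-k\log(q\cdot w)+kD(s\|\tilde q).
\end{equation}
Minimize over $s\in\Delta$ and $q\in K$ to obtain
\begin{equation}\label{eq:L}
I(K,y)=-k\log\max_{q\in K}q\cdot w,\qquad L(K,y)=\Big\{\tilde q:q\in\argmax_{q'\in K}q'\cdot w\Big\}.
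\end{equation}
Part (i) follows from Berge's theorem. If $s=\tilde q$, then $\sum_\omega s_\omega e^{y_\omega/k}=1/(q\cdot w)$, which gives (ii). By \eqref{eq:L}, the condition in (iii) says that every $q$ maximizes every strictly positive $w$ over some claim. This is completeness, since adding a constant to all coordinates of a vector does not change its maximizers.
\end{proof}

By Lemma~\ref{lem:prices}, an on-path message is sent only by its lowest types. These form a convex set, so in every equilibrium
\begin{equation}\label{eq:onpath}
\beta(m)\in L(K_m,\lambda)\quad\text{and}\quad v(\beta(m))=\CE_k(\lambda,\beta(m))\qquad\text{for on-path }m.
\end{equation}
As in other signaling games, unrestricted off-path beliefs can support many outcomes. I ask the receiver to read all messages as she must read on-path ones.

\begin{definition}[Skeptical equilibria]
An equilibrium is \emph{skeptical} with price vector $\lambda$ iff, for every message $m$, the belief $\beta(m)$ lies in $L(K_m,\lambda)$ and maximizes $v$ on that set.
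\end{definition}

The second requirement breaks ties among lowest types in the sender's favor. It is vacuous for exact claims, and Section~\ref{sec:refine} examines it in general. The first follows the logic of the D1 criterion \citep{CK,BS}: a message is attributed to the types for whom it would be worth sending at the widest range of rewards. The next lemma, proved in Appendix~\ref{app:prices}, makes this precise.

\begin{lemma}\label{lem:D1}
If $k<\infty$, each equilibrium has a unique price vector $\lambda$. Suppose that the sender is given the extra option of sending $m$ as type $t$ for a gross reward $x$. She can then improve on her equilibrium payoff iff $x>\lambda\cdot t+c(t,K_m)$.
\end{lemma}

Consider now the problem of a sender who has full commitment and utility $\varphi_k$ over her original payoff:
\begin{equation}\label{eq:P}
\max_\tau\ \E_\tau\big[\varphi_k(v(s))\big].\tag{$P_k$}
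\end{equation}

\begin{theorem}[Risk-seeking persuasion]\label{thm:main}
Fix $k\in(0,\infty]$. If $\K$ is complete, and in particular if it is gradual, then for every $v$ and $p$:
\begin{enumerate}
\item Skeptical equilibria exist, and their outcomes are exactly the solutions of \eqref{eq:P}.
\item Given a solution $\tau$, there is a skeptical equilibrium with outcome $\tau$ and price vector $\lambda$ iff $\varphi_k(\lambda)$ is a supporting vector of $\varphi_k\circ v$.
\end{enumerate}
If $\K$ is not complete, there are a continuous $v$ and a prior for which no equilibrium, skeptical or not, has an outcome that solves \eqref{eq:P}.
\end{theorem}

The proof is in Appendix~\ref{app:main}. To see why risk seeking arises, suppose that the sender wants to convey belief $s$. She is tempted to send the same message more often in cheap states and less often in dear ones. To be believed, she must exaggerate until the marginal penalty offsets this temptation. By Lemma~\ref{lem:lowest}, the penalty she then pays is $\CE_k(\lambda,s)-\lambda\cdot s$. This premium increases with the riskiness of prices under $s$, so it acts as a tax on pooling dissimilar states. More latitude raises the exaggeration required, but leaves the premium unchanged.

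Completeness ensures that every belief can be conveyed on these terms. Equilibrium therefore requires $v(s)\le\CE_k(\lambda,s)$ for all $s$, with equality on path. After applying $\varphi_k$, these are the optimality conditions of \eqref{eq:P}. This last step uses the relative-entropy form of the penalty, and I make no claim about other finite penalties.

\subsection{The sender's value and the language she uses}

Lemma~\ref{lem:prices}, equation \eqref{eq:L} and Theorem~\ref{thm:main} give the following.

\begin{corollary}\label{cor:value}
Let $\K$ be complete. If $k=\infty$, the sender earns $(\cav v)(p)$ in every skeptical equilibrium. If $k<\infty$, her skeptical equilibrium payoffs are the numbers
\[
k\sum_\omega p_\omega\log\mu_\omega,
\]
where $\mu$ is a supporting vector of $e^{v/k}$. With exact claims, an on-path type $s$ reports the belief proportional to $(\mu_\omega s_\omega)_\omega$, and the receiver reads each report $r$ as the belief proportional to $(r_\omega/\mu_\omega)_\omega$.
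\end{corollary}

Concave functions are differentiable almost everywhere. Hence $\mu$, and with it the sender's payoff, is unique at almost every prior.

\subsection{The role of the refinement}\label{sec:refine}

With strictly convex claims, the tie-breaking rule excludes only equilibria in which all on-path messages pay the same. When $k=\infty$, a large class of payoffs requires no refinement at all.

\begin{proposition}\label{prop:refine}
Let $\K$ be gradual.
\begin{enumerate}
\item Suppose that $v$ is continuous and that, for every interior $r$, each linear function that is non-constant on $\Delta$ has a unique minimizer on $K(r)$. Consider an equilibrium with price vector $\lambda$ and $\beta(m)\in L(K_m,\lambda)$ for all $m$. Either $v(\beta(m))$ is constant on path, or the outcome solves \eqref{eq:P}.
\item If $k=\infty$ and $v$ is quasiconvex, the sender earns $(\cav v)(p)$ in every equilibrium.
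\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:main}. Part (i) parallels the division into unpersuasive and unraveling equilibria in \citet{Escude}. Part (ii) covers all monotone functions of a posterior expectation.

\section{Enforcement and verifiability comparative statics}\label{sec:cs}

\subsection{Stronger enforcement}

Say that $\tau$ is \emph{at least as informative as} $\tau'$ iff there are random beliefs $S\sim\tau$ and $S'\sim\tau'$ with $\E[S\mid S']=S'$.

\begin{theorem}[Stronger enforcement]\label{thm:cs}
Let $\K$ be complete and $k'<k\le\infty$. Fix a skeptical equilibrium at rate $k'$, with outcome $\tau'$ and price vector $\lambda'$.
\begin{enumerate}
\item If a skeptical outcome $\tau$ at rate $k$ is at least as informative as $\tau'$, then the extra information is irrelevant to the sender: $v(S)=v(S')$ almost surely.
\item With two states, there is a skeptical equilibrium at rate $k$, with outcome $\tau$ and price vector $\lambda$, such that $\tau'$ is at least as informative as $\tau$ and $\lambda\ge\lambda'$. In particular, the sender is weakly better off in it.
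\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:cs}. Stronger enforcement lowers the tax on pooling, which makes it cheaper for the sender to remain partly ignorant.

\subsection{Stronger enforcement may hurt the sender}

The payoff comparison fails with three states. Let $b_1=(1,0,0)$, $b_2=(\frac12,\frac12,0)$ and $b_3=(0,\frac12,\frac12)$. Let $v(b_2)=\log25$, $v(b_3)=\log49$ and $v=0$ elsewhere. The prior is
\[
p=\tfrac16b_1+\tfrac16b_2+\tfrac23b_3=\big(\tfrac14,\tfrac5{12},\tfrac13\big).
\]
The supporting vector of $e^{v/k}$ is $(1,49,49)$ at $k=1$ and $(1,9,5)$ at $k=2$. Each majorizes $e^{v/k}$ and touches it exactly at $b_1$, $b_2$ and $b_3$, so it is unique and the outcome is the same at both rates. By Corollary~\ref{cor:value}, doubling the penalty rate lowers the sender's payoff from $\frac34\log49\approx2.919$ to $\frac56\log9+\frac23\log5\approx2.904$.

At $k=1$, states $2$ and $3$ have the same price, so the most frequent type, $b_3$, pays no penalty. Stronger enforcement makes state $2$ more useful for pooling with state $1$ and raises its price. Type $b_3$ must then exaggerate to be believed.

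\subsection{Sender-optimal verifiability with arbitrary preferences}

I now let the sender's payoff depend on the state. A \emph{game} consists of a full-support prior and a correspondence $U:\Delta\rightrightarrows\R^\Omega$ with non-empty convex values and a compact graph. Here $U(s)$ is the set of the sender's state-contingent payoff vectors under the receiver's mixed best replies to $s$. Every sender-receiver game with a compact metric action set and continuous payoffs has this form.

An equilibrium now also specifies a response $u(m)\in U(\beta(m))$ to each message, and the sender maximizes the expectation of $u(m)\cdot s-c(s,K_m)$. Let $\hat v(s)=\max_{u\in U(s)}u\cdot s$. The \emph{commitment payoff} is $(\cav\hat v)(p)$, and no equilibrium pays more. Normalize payoffs to lie in $[0,R]$, and let $\underline p=\min_\omega p_\omega$.

\begin{theorem}[Verifiability as commitment]\label{thm:commit}
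The following are equivalent:
\begin{enumerate}
\item $\K$ is complete.
\item At $k=\infty$, every game has an equilibrium in which the sender earns her commitment payoff.
\end{enumerate}
If $\K$ is complete and $k<\infty$, every game has an equilibrium in which she earns at least
\[
(\cav\hat v)(p)-\frac{R^2(1+1/\underline p)^2}{8k}.
\]
Its outcome and payoff can be taken to be the same for all complete structures.
\end{theorem}

The proof is in Appendix~\ref{app:commit}. With state-dependent preferences, the direction in which the sender would like to distort a message's meaning differs across messages. Completeness supplies a claim that blocks each direction. An off-path message is met with a belief that is lowest given the response that this same belief elicits. Such a belief always exists, so no single-crossing condition or uniformly worst action is needed.

Theorem~\ref{thm:commit} concerns the sender's best equilibrium, and does not assert uniqueness. By Proposition~\ref{prop:gradual}, it applies to Example~\ref{ex:bounded} for every finite $\rho$.

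\subsection{More verifiability}

What commitment power remains when $\K$ is incomplete? Call $\K$ \emph{closed} iff it is closed in the Hausdorff metric. Finite structures are closed, as are continuous families indexed by $\Delta$.

\begin{theorem}[Commitment power]\label{thm:more}
Let $k=\infty$, let $\K$ be closed, and let $A\subseteq\Delta$ span $\R^\Omega$. The following are equivalent:
\begin{enumerate}
\item $A\subseteq C(\K)$.
\item For every game and every signal $\tau$ supported on $A$, some equilibrium gives the sender at least $\E_\tau\hat v$.
\end{enumerate}
The implication from (i) to (ii) holds even if $A$ does not span.
\end{theorem}

The proof is in Appendix~\ref{app:commit}. The sender can thus do as well as if she could commit to any signal with certifiable posteriors, and no larger spanning set has this property. Inclusion of certifiable sets ranks structures by this guarantee. I do not claim that it ranks best equilibrium payoffs game by game.

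\begin{remark}
Near-certainty is almost as good as certainty. Suppose that $K(\cdot)$ is continuous, and that ruling out a state only proves that its probability is at most $\eta<\underline p$. Move each posterior of an optimal signal a fraction $\eta/\underline p$ of the way to the prior. The new posteriors are certifiable by Proposition~\ref{prop:gradual}. If $\hat v$ is continuous, Theorem~\ref{thm:more} shows that the best equilibrium payoff tends to the commitment payoff as $\eta\to0$.
\end{remark}

\section{Receiver-optimal enforcement}\label{sec:receiver}

Return to the payoff $v$ of Section~\ref{sec:model}, and let $v^0_\omega=v(\delta_\omega)$. Among complete structures, a receiver gains nothing in skeptical equilibria from tightening the definition of a justified claim. She can, however, gain from a lower penalty rate.

\begin{proposition}[Full information]\label{prop:full}
Let $\K$ be complete.
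\begin{enumerate}
\item Full information is a skeptical outcome iff $v(s)\le\CE_k(v^0,s)$ for all $s$. If this holds at $k$, it holds at every lower rate.
\item Let $v(s)=g(\theta\cdot s)$, where the $\theta_\omega$ are distinct and $g$ is twice continuously differentiable with $g'>0$. For all small enough $k>0$, full information is the only skeptical outcome, and the sender pays no penalty.
\end{enumerate}
\end{proposition}

\begin{proof}
Full information solves \eqref{eq:P} iff $\varphi_k(v^0)\cdot s\ge\varphi_k(v(s))$ for all $s$. Moreover, $\CE_k$ is non-increasing in $k$ by Jensen's inequality. Together with Theorem~\ref{thm:main}, this gives (i).

For (ii), the second derivative of $e^{g/k}$ has the sign of $(g')^2+kg''$. For small $k$, this is positive on $[\min_\omega\theta_\omega,\max_\omega\theta_\omega]$. The inequality in (i) is then strict at every non-degenerate belief, so full information is the only solution of \eqref{eq:P}. The price vector is $v^0$, so the net payoff $v^0\cdot p$ equals the gross payoff.
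\end{proof}

If $g$ is strictly concave, a committed sender reveals nothing. The same sender reveals everything when lying is only slightly costly, provided that she still cannot falsely rule out a state.

\appendix

\section{Prices}\label{app:prices}

\subsection{Proof of Lemma~\ref{lem:prices}}

If $\lambda$ satisfies the inequalities, taking expectations shows that no strategy earns more than $\lambda\cdot p$. A strategy earns this amount iff equality holds on its support.

Conversely, let $\sigma$ be optimal. Holding $u(\cdot)$ fixed, let $W(t)$ be the supremum of the sender's payoff over strategies whose mean type is $t$. The function $W$ is concave, since strategies can be mixed. It is bounded, since $u$ is bounded and each type has a free claim. It therefore has a supporting vector $\lambda$ at the interior point $p$. For all $(s,m)$,
\[
u(m)\cdot s-c(s,K_m)\le W(s)\le\lambda\cdot s.
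\]
Since $\sigma$ earns $W(p)=\lambda\cdot p$, equality holds on its support.\qed

\subsection{Proof of Lemma~\ref{lem:D1}}

Let $\lambda$ be a price vector and $(s,m')\in\supp\sigma$. Then $s\in L(K_{m'},\lambda)$ and $I(K_{m'},\lambda)=v(\beta(m'))$. By \eqref{eq:gibbs} and \eqref{eq:L}, $s=\tilde q$ for some $q$ that minimizes $D(s\|\cdot)$ on $K_{m'}$, and
\[
\lambda_\omega=v(\beta(m'))+k\log(q_\omega/s_\omega)\qquad\text{for }\omega\in\supp s.
\]
The function $D(s\|\cdot)$ is strictly convex in the coordinates in $\supp s$, so these coordinates of $q$ are determined by $s$ and $K_{m'}$. Every state lies in the support of some on-path type. Hence $\lambda$ is unique.

If $x\le\lambda\cdot t+c(t,K_m)$, the new option satisfies the inequality of Lemma~\ref{lem:prices}, so the sender cannot gain. Suppose that $x$ is larger. Every supporting vector of $W$ at $p$ is a price vector, so there is only one, and $W$ is differentiable at $p$. Let the sender use the new option with probability $\varepsilon$ and allocate the remaining probability among her old options. The supremum of her payoff is
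\[
\varepsilon\big(x-c(t,K_m)\big)+(1-\varepsilon)W\Big(\frac{p-\varepsilon t}{1-\varepsilon}\Big)
=\lambda\cdot p+\varepsilon\big(x-c(t,K_m)-\lambda\cdot t\big)+o(\varepsilon).
\]
This exceeds $\lambda\cdot p$ for small $\varepsilon>0$.\qed

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:refine}}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Skeptical outcomes solve \eqref{eq:P}.}
Take a skeptical equilibrium with price vector $\lambda$ and outcome $\tau$, and put $\mu=\varphi_k(\lambda)$. Fix any $s\in\Delta$. By Lemma~\ref{lem:lowest}(iii), there is a message $m$ with $s\in L(K_m,\lambda)$. Then
\begin{equation}\label{eq:chain}
v(s)\le v(\beta(m))\le I(K_m,\lambda)=\CE_k(\lambda,s),
\end{equation}
by skepticism, Lemma~\ref{lem:prices} and Lemma~\ref{lem:lowest}(ii), in that order. Thus $\varphi_k(v(s))\le\mu\cdot s$ for all $s$. By \eqref{eq:onpath}, equality holds on $\supp\tau$. So $\tau$ attains the upper bound $\mu\cdot p$ in \eqref{eq:P}, and $\mu$ is a supporting vector.

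\medskip\noindent
\emph{Solutions of \eqref{eq:P} are skeptical outcomes.}
Take a solution $\tau$, with support $\{s_1,\dots,s_N\}$, and any supporting vector $\mu$ of $\varphi_k\circ v$. Both exist. Since $\mu_\omega\ge\varphi_k(v(\delta_\omega))$, the vector $\lambda=\varphi_k^{-1}(\mu)$ is well defined. We have $v(s)\le\CE_k(\lambda,s)$ for all $s$, with equality at each $s_i$. By Lemma~\ref{lem:lowest}(ii),
\begin{equation}\label{eq:deter}
v(t)\le I(K,\lambda)\qquad\text{for all }K\in\K\text{ and }t\in L(K,\lambda).
\end{equation}

Choose $K_i\in\K$ with $s_i\in L(K_i,\lambda)$. Let the sender acquire $\tau$, and let type $s_i$ send the message $m_i$ with claim $K_i$ and wording $i$. Set $\beta(m_i)=s_i$. For every other message $m$, let $\beta(m)$ maximize $v$ on the compact set $L(K_m,\lambda)$.

The $m_i$ are distinct, so Bayes' rule holds. Lowest types pay finite penalties, so the strategy and all beliefs are admissible. Inequality \eqref{eq:deter} gives $v(\beta(m))\le I(K_m,\lambda)$ for all $m$, with equality at each $m_i$. By Lemma~\ref{lem:prices}, this is an equilibrium with price vector $\lambda$. Equality at $m_i$ also shows that $s_i$ maximizes $v$ on $L(K_i,\lambda)$, so the equilibrium is skeptical.

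\medskip\noindent
\emph{Necessity of completeness.}
The following lemma is also used in Appendix~\ref{app:commit}.

\begin{lemma}\label{lem:test}
Fix $k$, $s$ and $y$ such that $s\notin L(K,y)$ for all $K\in\K$. Let $B\subset\Delta$ be a basis of $\R^\Omega$ containing $s$. Let $p$ be the average of its elements, and let
\[
v(t)=\CE_k(y,t)-\dist(t,B).
\]
Then no equilibrium outcome solves \eqref{eq:P}.
\end{lemma}

\begin{proof}
The prior has full support because $B$ spans. We have $\varphi_k(v(t))\le\varphi_k(y)\cdot t$, with equality exactly on $B$. So the uniform distribution on $B$ is the only solution of \eqref{eq:P}. Suppose that it is the outcome of an equilibrium with price vector $\lambda$. By \eqref{eq:onpath},
\[
\varphi_k(\lambda)\cdot b=\varphi_k(v(b))=\varphi_k(y)\cdot b\qquad\text{for all }b\in B,
\]
so $\lambda=y$. Applying \eqref{eq:onpath} to an on-path message $m$ that induces $s$ gives $s\in L(K_m,y)$, a contradiction.
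\end{proof}

If $\K$ is incomplete, Lemma~\ref{lem:lowest}(iii) provides such a pair $(s,y)$. Extend $s$ to a basis using vertices of $\Delta$, and apply Lemma~\ref{lem:test}.\qed

\subsection{Proof of Proposition~\ref{prop:refine}}

(i) If all coordinates of $\lambda$ are equal, \eqref{eq:onpath} shows that $v(\beta(m))$ is constant on path. Suppose that they are not. Take an interior $s$ and an $r$ with $s\in L(K(r),\lambda)$. As $c(s,K(r))<\infty$, the claim $K(r)$ contains a full-support belief, so $r$ is interior. The hypothesis, together with \eqref{eq:L} if $k<\infty$, gives $L(K(r),\lambda)=\{s\}$. Thus $\beta(m)=s$ whenever $K_m=K(r)$, and \eqref{eq:chain} holds. By continuity, $v(s)\le\CE_k(\lambda,s)$ on all of $\Delta$. Equality holds on path by \eqref{eq:onpath}, so the outcome solves \eqref{eq:P}.

(ii) Fix $s$, and let $F$ be the face of $\Delta$ whose relative interior contains $s$. The set $Z=\{t\in F:v(t)<v(s)\}$ is convex, is open in $F$, and excludes $s$. I first find a $y$ with $y\cdot t<y\cdot s$ for all $t\in Z$. If $Z$ is empty, any $y$ will do. Otherwise, separation gives a $y$, non-constant on $F$, with $y\cdot t\le y\cdot s$ on $Z$. Some $s'\in F$ has $y\cdot s'>y\cdot s$. If equality held at some $t\in Z$, a small move from $t$ towards $s'$ would stay in $Z$ and violate the weak inequality. So the inequality is strict.

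The claims $\{K(r):r\in F\}$ form a gradual structure on $F$. By Proposition~\ref{prop:gradual}, $s$ minimizes $y$ on some $K(r)\subseteq F$. This claim is disjoint from $Z$, so type $s$ earns at least $v(s)$ by making it, whatever admissible belief the receiver holds. The sender can therefore secure $(\cav v)(p)$. She cannot earn more, because the outcome is a signal.\qed

\section{Proof of Theorem~\ref{thm:cs}}\label{app:cs}

Put $f=\varphi_k\circ v$, $\mu'=\varphi_{k'}(\lambda')$ and $g(s)=h(\mu'\cdot s)$, where $h=\varphi_k\circ\varphi_{k'}^{-1}$. The function $h(x)$ equals $x^{k'/k}$ or $k'\log x$, so it is strictly increasing and strictly concave. Hence $g$ is concave. By Theorem~\ref{thm:main}, $f\le g$, with equality on $\supp\tau'$.

(i) By Jensen's inequality and the optimality of $\tau$ for $f$,
\[
\E f(S)\le\E g(S)\le\E g(S')=\E f(S')\le\E f(S).
\]
So equality holds throughout. The first equality gives $f(S)=g(S)$ almost surely. The second gives $\mu'\cdot S=\mu'\cdot S'$ almost surely, by strict concavity. Thus $f(S)=f(S')$, and so $v(S)=v(S')$.

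(ii) Identify $\Delta$ with $[0,1]$. By Theorem~\ref{thm:main}, it suffices to find two things: an optimal signal $\tau$ for $f$ such that $\tau'$ is at least as informative as $\tau$, and a supporting line $\ell$ of $f$ at $p$ with $\ell\ge g$ at $0$ and $1$.

If $p\in\supp\tau'$, take the uninformative signal and the tangent to $g$ at $p$.

Otherwise, let $a<p<b$ be the points of $\supp\tau'$ closest to $p$ on each side, and let $\ell$ be any supporting line. The concave function $g-\ell$ is non-negative at $p$, since $g\ge\cav f$. It is non-positive at $a$ and $b$, where $g=f$. It is therefore non-positive at $0$ and $1$.

Since an optimal signal for $f$ exists, there are $a_0\le p\le b_0$ at which $f=\ell$. Then $\cav f=\ell$ on $[a_0,b_0]$. Also $f=\cav f$ at $a$ and $b$, because $f\le\cav f\le g$. Hence $f=\ell$ at $\max\{a,a_0\}$ and at $\min\{b,b_0\}$. The signal $\tau$ supported on these points is optimal. Its support lies in $[a,b]$, while $\tau'$ puts no mass on $(a,b)$. So $\tau'$ is a mean-preserving spread of $\tau$.\qed

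\section{Proofs of Theorems~\ref{thm:commit} and~\ref{thm:more}}\label{app:commit}

Let $G$ be the graph of $U$.

\subsection{Proof of Theorem~\ref{thm:commit}}

\begin{lemma}\label{lem:implement}
Let $\K$ be complete. Suppose that $\CE_k(\lambda-u,s)\ge0$ for all $(s,u)\in G$. Suppose also that equality holds at points $(s_i,u_i)\in G$, $i=1,\dots,N$, where $p=\sum_ix_is_i$ for some positive weights $x_i$. Then there is an equilibrium that induces $(s_i,u_i)$ with probability $x_i$ and pays $\lambda\cdot p$.
\end{lemma}

\begin{proof}
Choose $K_i\in\K$ with $s_i\in L(K_i,\lambda-u_i)$. With probability $x_i$, the sender has type $s_i$ and sends claim $K_i$ with wording $i$. The receiver answers this message with $(s_i,u_i)$.

For any other message $m$, Kakutani's theorem on $\Delta\times[0,R]^\Omega$ and Lemma~\ref{lem:lowest}(i) give a pair with
\[
\beta(m)\in L(K_m,\lambda-u(m)),\qquad u(m)\in U(\beta(m)).
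\]
For every message, Lemma~\ref{lem:lowest}(ii) now yields
\[
I(K_m,\lambda-u(m))=\CE_k(\lambda-u(m),\beta(m))\ge0,
\]
with equality on path. These are the conditions of Lemma~\ref{lem:prices}.
\end{proof}

\noindent\emph{(i) implies (ii).}
The function $\hat v$ is bounded and upper semi-continuous. Take a supporting vector $\lambda$ and an optimal signal. For each posterior $s_i$ of that signal, take $u_i\in U(s_i)$ with $u_i\cdot s_i=\hat v(s_i)$. Lemma~\ref{lem:implement} applies with $k=\infty$.

\medskip\noindent\emph{(ii) implies (i).}
If $\K$ is incomplete, take $v$ and $p$ from Lemma~\ref{lem:test} with $k=\infty$. Let $U(s)$ contain only the vector with all coordinates equal to $v(s)$. An equilibrium paying $(\cav v)(p)$ would have an outcome solving $(P_\infty)$, and there is none.

\medskip\noindent\emph{Finite $k$.}
For $(s,u)\in G$, put $z(s,u)=(s_\omega e^{-u_\omega/k})_\omega$. For $\nu\in\Delta$, let $X(\nu)$ be the convex hull of the beliefs $s$ such that some $(s,u)$ minimizes $\nu\cdot z$ on $G$. This correspondence has a closed graph and non-empty convex values. Kakutani's theorem gives $(\nu,t)$ with
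\[
t\in X(\nu),\qquad \nu\in\argmax_{\nu'\in\Delta}\,\nu'\cdot(t-p).
\]

Suppose that $\nu$ has a zero coordinate. Then $\min_G\nu\cdot z=0$, so every minimizer has $\nu\cdot s=0$. Thus $\nu\cdot(t-p)=-\nu\cdot p<0$. This is impossible, since $t-p$ has a non-negative coordinate. So $\nu$ has full support. All coordinates of $t-p$ are then equal, which means that $t=p$.

Rescale $\nu$ to a vector $\mu$ with $\min_G\mu\cdot z=1$, and put $\lambda=\varphi_k^{-1}(\mu)$. Then $\CE_k(\lambda-u,s)=k\log(\mu\cdot z(s,u))$. Since $p\in X(\nu)$, the hypotheses of Lemma~\ref{lem:implement} hold, with $\lambda$ and $(x_i,s_i,u_i)$ chosen without reference to $\K$.

It remains to bound the payoff $\lambda\cdot p$. Taking $s=\delta_\omega$ shows that $\lambda_\omega\ge0$. As $\lambda\cdot p$ is an equilibrium payoff, it is at most $R$, so $\lambda_\omega\le R/\underline p$. The coordinates of $\lambda-u$ thus lie in an interval of length $d=R(1+1/\underline p)$. Hoeffding's lemma states that $\log\E e^{Y/k}\le\E Y/k+d^2/(8k^2)$ for any random variable $Y$ with values in such an interval. Therefore
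\[
0\le\CE_k(\lambda-u,s)\le(\lambda-u)\cdot s+\frac{d^2}{8k}\qquad\text{on }G.
\]
So $\hat v(s)\le\lambda\cdot s+d^2/(8k)$ for all $s$. Averaging over an optimal signal gives the bound.\qed

\subsection{Proof of Theorem~\ref{thm:more}}

\emph{(ii) implies (i).}
Suppose that $s\in A$ is not certifiable. Choose a basis $B\subseteq A$ containing $s$, and consider the game of Lemma~\ref{lem:test} with $k=\infty$. The uniform signal on $B$ is supported on $A$ and yields the commitment payoff. No equilibrium attains that payoff.

\medskip\noindent\emph{(i) implies (ii).}
Let $\tau$ have support $\{s_1,\dots,s_N\}\subseteq C(\K)$, and choose $u_i\in U(s_i)$ with $u_i\cdot s_i=\hat v(s_i)$. The plan is to add fictitious claims $\{s_i\}$ with fixed responses $u_i$, find equilibrium prices, and then replace the fictitious claims by real ones.

\medskip\noindent\emph{Step 1: finitely many claims.}
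Let $\K'\subseteq\K$ be finite, with each vertex of $\Delta$ in some member. Index the members of $\K'$ and the $N$ fictitious claims by $a$, and denote them by $K_a$. Let
\[
\Lambda=\{\lambda:\lambda\cdot p=0,\ |\lambda_\omega|\le1+R/\underline p\ \text{ for all }\omega\}.
\]
Kakutani's theorem gives beliefs $b_a$, responses $u_a$, a probability vector $x$ and a $\lambda\in\Lambda$ such that:
\begin{itemize}[noitemsep]
\item $b_a$ maximizes $(u_a-\lambda)\cdot t$ over $t\in K_a$;
\item $u_a\in U(b_a)$, with $u_a=u_i$ for the $i$th fictitious claim;
\item $x$ is supported on the indices that maximize $(u_a-\lambda)\cdot b_a$;
\item $\lambda$ maximizes $\lambda'\cdot\bar b$ over $\lambda'\in\Lambda$, where $\bar b=\sum_ax_ab_a$.
\end{itemize}

Let $\pi=\max_a(u_a-\lambda)\cdot b_a$. Since $0\in\Lambda$, we have $\lambda\cdot\bar b\ge0$, so $\pi=\sum_ax_au_a\cdot b_a-\lambda\cdot\bar b\le R$. Since each $\delta_\omega$ lies in some claim, $\pi\ge-\lambda_\omega$. Hence $\lambda_\omega\ge-R$ for all $\omega$. Because $\lambda\cdot p=0$, it follows that $\lambda_\omega\le R/\underline p$ and $\pi\ge0$. Thus $\lambda$ lies in the relative interior of $\Lambda$. So $\bar b$ is proportional to $p$, and therefore $\bar b=p$.

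Add $\pi$ to every coordinate of $\lambda$. The new vector is bounded independently of $\K'$. It satisfies $(u_a-\lambda)\cdot t\le0$ for all $a$ and $t\in K_a$, with equality at $t=b_a$ if $x_a>0$. By Carath\'eodory's theorem, we may reduce the support of $x$ to at most $n$ indices while keeping $\bar b=p$.

\medskip\noindent\emph{Step 2: passing to the limit.}
Being closed, $\K$ is compact in the Hausdorff metric. Apply Step 1 to an increasing sequence of finite families whose union is dense in $\K$. Along a subsequence, the price vectors converge to some $\lambda$, and the at most $n$ tuples $(x_a,K_a,b_a,u_a)$ in use converge as well. Each limiting claim belongs to $\K$ or is fictitious. The limits satisfy $\sum_ax_ab_a=p$, $b_a\in K_a$, $u_a\in U(b_a)$ and
\[
\max_{t\in K_a}\,(u_a-\lambda)\cdot t=(u_a-\lambda)\cdot b_a=0.
\]
The fictitious claims are present at every stage, so $\hat v(s_i)\le\lambda\cdot s_i$ for all $i$.

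Now take any $K\in\K$. Approximate it by members of the finite families, and pass to a further subsequence along which their beliefs and responses converge. This gives $b_K\in K$ and $u_K\in U(b_K)$ with $(u_K-\lambda)\cdot t\le0$ for all $t\in K$.

\medskip\noindent\emph{Step 3: removing the fictitious claims.}
If a limiting claim $K_a$ is fictitious, then $b_a$ is certifiable. Replace $K_a$ by a claim in $\K$ on which $b_a$ minimizes $\lambda-u_a$. The displayed equalities continue to hold.

With probability $x_a$, let the sender have type $b_a$ and claim $K_a$, using a different wording for each $a$. The receiver answers with $(b_a,u_a)$. She answers any other message with claim $K$ with $(b_K,u_K)$. By Lemma~\ref{lem:prices}, this is an equilibrium, and it pays
\[
\lambda\cdot p=\sum_i\tau(s_i)\,\lambda\cdot s_i\ge\E_\tau\hat v.
\]
This completes the proof.\qed

\end{document}
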